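\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{invariant}{Invariant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\release}{\texttt{release}}
\newcommand{\settle}{\texttt{settle}}

\begin{document}

\title{Deterministic Fully Dynamic Maximal Matching in Polylogarithmic Time for Graphs of Bounded Neighborhood Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{neighborhood independence} of a graph is the largest number $\beta$ of pairwise nonadjacent neighbors of one vertex. It is constant in line graphs, claw-free graphs and unit disk graphs, all of which can have $\Omega(n^2)$ edges. Even for constant $\beta$, the published deterministic algorithms for fully dynamic maximal matching take about $\sqrt n$ time per update \cite{BM19,CKS26}.

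We give a deterministic algorithm that explicitly maintains a maximal matching in amortized time $O(\beta^2\log^4 n+\beta\log^5 n)$ per update and in $O(n+m)$ space. The update time is therefore \emph{polylogarithmic} on all these families, whatever their density. The algorithm sees only the edge updates, and needs no geometric or other representation of the graph.

We also show that, for any $0<\eps\le 1$, the matching can be kept both maximal and a $(1+\eps)$-approximate maximum cardinality matching, deterministically, in amortized time $O((\beta/\eps)^4\log^5 n)$.

These results do not give polylogarithmic update time in general graphs.
\end{abstract}

\section{Introduction}

This paper is about maintaining a maximal matching, without randomization, in a graph that changes by one edge insertion or deletion at a time. The vertex set is fixed. We write $n$ for its size and $m$ for the current number of edges.

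The difficult update is the deletion of a matched edge. Each endpoint must then find a free neighbor or learn that it has none, and a scan of its neighbors may take $\Theta(n)$ time. Randomized algorithms make such deletions rare by hiding the matching from an oblivious adversary. A deterministic algorithm has to be ready to lose a matched edge in every update.

Neiman and Solomon \cite{NS13} gave a deterministic algorithm with update time $O(\sqrt m)$ for arbitrary graphs, and another with sub-logarithmic amortized update time for graphs of bounded arboricity. The main question in this line of work is whether polylogarithmic time is possible without any sparsity assumption. We answer it for a well-studied family of graphs that may be arbitrarily dense.

A graph has \emph{neighborhood independence} at most $\beta$ if no vertex has $\beta+1$ pairwise nonadjacent neighbors. Claw-free graphs, and in particular line graphs and unit interval graphs, have $\beta\le 2$. Unit disk graphs have $\beta\le 5$, and line graphs of hypergraphs of rank $r$ have $\beta\le r$. Unit ball graphs in any fixed dimension also have constant $\beta$.

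\medskip\noindent{\bf Our results.}
Suppose that the neighborhood independence of the graph never exceeds $\beta$. We maintain a maximal matching deterministically, in amortized update time $O(\beta^2\log^4 n+\beta\log^5 n)$ and in linear space (Theorem \ref{thm:main}). For constant or polylogarithmic $\beta$ this is an exponential improvement over the bounds of Barenboim and Maimon \cite{BM19} and of Chuzhoy, Khanna and Song \cite{CKS26}. It remains a polynomial improvement up to $\beta=n^{1/4-\Omega(1)}$.

The matching of \cite{NS13} is not only maximal, but also a $3/2$-approximate maximum cardinality matching (MCM). We obtain a guarantee of the same kind with ratio $1+\eps$, in amortized update time $O((\beta/\eps)^4\log^5 n)$ (Theorem \ref{thm:apx}).

We fall short of resolving the question for general graphs. In a bipartite graph, for example, $\beta$ equals the maximum degree, and our theorems say nothing new.

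\subsection{Related Work}

Against an oblivious adversary, Baswana, Gupta and Sen \cite{BGS11} maintain a maximal matching in $O(\log n)$ expected amortized time, and Solomon \cite{Sol16} reduced this to $O(1)$. For deterministic algorithms on dense graphs, the first sublinear bound was $\tilde O(n^{8/9})$, by Bernstein, Bhattacharya, Kiss and Saranurak \cite{BBKS25}. It was improved to $n^{1/2+o(1)}$ in \cite{CKS26}. Both bounds are amortized. For sparse graphs, the reduction of \cite{NS13} to edge orientations has benefited from faster orientation algorithms; see \cite{HW26}. Its cost is at least the arboricity, which is $\Theta(n)$ already for a clique.

The closest earlier work is that of Barenboim and Maimon \cite{BM19}, whose deterministic algorithm has update time $\tilde O(\sqrt n)$ for constant $\beta$. Milenkovi\'c and Solomon \cite{MS20} maintain a $(1+\eps)$-approximate MCM with update time depending only on $\beta$ and $\eps$. Their algorithm is randomized, and its matching need not be maximal. In the static setting, Assadi and Solomon \cite{AS19} compute a maximal matching in randomized time $O(n\beta\log n)$, and prove that deterministic algorithms need $\Omega(n^2)$ time even for $\beta=2$. So a small $\beta$ does not by itself allow a deterministic algorithm to recompute a maximal matching cheaply.

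Several of our ingredients are known. Keeping a vertex matched at the expense of one that is cheaper to handle is the surrogate idea of \cite{NS13}. Our partition into levels is a variant of the one that Bhattacharya, Chakrabarty, Henzinger and Nanongkai \cite{BCHN18} used for dynamic coloring. The balancing rule in Lemma \ref{lem:rep} is modeled on the orientation invariant of Kopelowitz, Krauthgamer, Porat and Solomon \cite{KKPS14}, and the periodic recomputation in Section \ref{sec:apx} follows Gupta and Peng \cite{GP13}. We prove the versions that we need. Our contribution is the system of reservations described next.

\subsection{Overview of the Algorithm}

The vertices are arranged in $O(\log n)$ levels. The subgraph induced by level $0$ has small degrees, and every other vertex has many neighbors below its own level. Only vertices of level $0$ are allowed to remain free, so maximality is cheap to check.

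When a vertex $u$ of positive level loses its mate, it may \emph{borrow} a neighbor from a lower level. This frees another vertex further down, which may borrow in turn. The trouble is that the lower levels can be far smaller than the upper ones. If vertices kept borrowing, there would soon be nothing left to borrow. Borrowers must be matched to one another, and we cannot afford to scan their neighborhoods in order to find them.

Instead, every borrower \emph{reserves} $T=\Theta(\beta\log^2 n)$ of its lower neighbors. Before $u$ borrows, it picks $T$ lower neighbors and inspects the borrowers of its own level that have reserved them. If one of these is adjacent to $u$, the two are matched and a loan is returned. Otherwise $u$ makes its own reservations. As a result, the borrowers of one level that reserve a given vertex are pairwise nonadjacent, and so there are at most $\beta$ of them.

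Each borrower thus reserves $T$ vertices, while each vertex is reserved only $O(\beta\log n)$ times. Hall's condition holds with a logarithmic factor to spare. We use this slack to maintain distinct representatives of the reserved sets, which lead $u$ along an alternating path to a vertex that is not yet on loan.

In both cases at most \emph{one} vertex becomes free, and it lies strictly below $u$. This is essential, since freeing two vertices per step could lead to polynomially many over $\log n$ levels. The representatives may change many times in one step, so we keep them separate from the matching and consult them only when a new loan is made.

Finally, no step of this repair process makes the matching smaller. We may therefore replace the matching from time to time by a nearly maximum one, and let the same process make it maximal.

\section{Preliminaries}

A \emph{matching} $M$ in a simple graph $G=(V,E)$ is a set of edges no two of which share an endpoint. The endpoints of an edge of $M$ are \emph{matched}, and each is the other's \emph{mate}. All remaining vertices are \emph{free}. The matching is \emph{maximal} if no two free vertices are adjacent. We write $\mu$ for the size of an MCM, and call $M$ a \emph{$t$-approximate MCM} if $t|M|\ge\mu$.

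\begin{definition}
A sequence of graphs $G_0,G_1,\ldots$ on $V$ has \emph{neighborhood independence $\beta$} if $G_0$ has no edges, consecutive graphs differ in one edge, and no $G_i$ contains a vertex with $\beta+1$ pairwise nonadjacent neighbors.
\end{definition}

For example, moving one point of a unit disk graph can be simulated by deleting its old edges and then inserting its new ones. The resulting sequence has neighborhood independence $6$.

The integer $\beta\ge 1$ is given to the algorithm. We use the word RAM with $O(\log n)$-bit words, and do not count the $O(n)$ time for initialization. Throughout,
\[
L=\lfloor\log_2 n\rfloor+1,\qquad T=2\beta L^2,\qquad D_j=8LT\cdot 2^j\quad(0\le j\le L).
\]
Note that $2^L>n$.

We rely on one external result, and only in Section \ref{sec:apx}.

\begin{theorem}[Duan and Pettie \cite{DP14}]\label{thm:DP}
Given a graph with $m$ edges of positive weight and $0<\delta\le 1/2$, a matching whose weight is at least $1-\delta$ times the maximum can be computed deterministically in time $O(m\delta^{-1}\log\delta^{-1})$.
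\end{theorem}

\section{Maximal Matching}\label{sec:main}

We first describe two data structures that do not depend on the matching. We then combine them into the algorithm.

\subsection{Data Structures}

\subsubsection{Levels}

Every vertex $v$ has a level $\ell(v)\in\{0,\ldots,L\}$, initially $0$. Let $d_j(v)$ be the number of neighbors of $v$ whose level is at most $j$.

\begin{invariant}\label{inv:level}
Every vertex $v$ satisfies
\begin{enumerate}
\item[(a)] $d_{\ell(v)}(v)\le D_{\ell(v)}$, and
\item[(b)] if $\ell(v)\ge 1$, then $d_{\ell(v)-1}(v)\ge LT$.
\end{enumerate}
\end{invariant}

The vertex $v$ keeps its neighbors $u$ in a balanced search tree with subtree sizes. The tree is ordered by the key $\max\{\ell(u),\ell(v)-1\}$, with ties broken by vertex name. In $O(L)$ time we can then test whether two vertices are adjacent, or compute $d_j(v)$ for any $j\ge\ell(v)-1$. For such $j$ we can also list $r\le d_j(v)$ neighbors of level at most $j$ in time $O(r+L)$.

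After an edge update we apply the following \emph{moves} until Invariant \ref{inv:level} holds.
\begin{itemize}
\item If some vertex $v$ violates (a), \emph{raise} it to the smallest level $k>\ell(v)$ with $d_k(v)\le D_k$. Such a level exists because $D_L>n$.
\item If no vertex violates (a) and some vertex $v$ violates (b), \emph{lower} $v$ by one level.
\end{itemize}

\begin{lemma}\label{lem:level}
During the first $t$ updates there are at most $t/T$ moves, and maintaining the levels takes $O(tL^2)$ time.
\end{lemma}

\begin{proof}
Consider a move of $v$, and let $k\ge 1$ be the larger of its old and new levels. Then $d_k(v)\le D_k$. For a raise this is the choice of $k$, and for a lowering it holds because $v$ satisfies (a).

Let $u$ be a neighbor of level above $k$. The move changes neither the key of $u$ in the tree of $v$, nor the key of $v$ in the tree of $u$. It also leaves unchanged the two counts in Invariant \ref{inv:level} for $u$. So only the neighbors of level at most $k$ need to be visited, in order to update the trees and the lists of violating vertices. Including the search for $k$, the move takes $O((L+D_k)L)=O(D_kL)$ time.

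Define
\[
\Phi=4\sum_{\{u,v\}\in E}\bigl(L-\max\{\ell(u),\ell(v)\}\bigr)+\sum_{v\in V}\bigl(D_{\ell(v)}-D_0\bigr).
\]
This quantity is nonnegative and initially zero. An edge update increases it by at most $4L$.

When $v$ is raised to level $k$, we have $d_{k-1}(v)>D_{k-1}=D_k/2$. For each of the edges counted here, the maximum level of an endpoint grows by at least one. The first term of $\Phi$ therefore drops by at least $2D_k$, and the second grows by at most $D_k$.

When $v$ is lowered from level $k$, the maximum changes only on the edges from $v$ to levels below $k$, and it changes by one. There are fewer than $LT$ such edges. The first term grows by at most $4LT\le D_k/4$, and the second drops by $D_k/2$.

In both cases $\Phi$ drops by at least $D_k/4\ge 4LT$. The total drop is at most $4Lt$, and both bounds follow.
\end{proof}

\subsubsection{Distinct Representatives}

The second data structure stores a changing set $P\subseteq V$ of \emph{registered} vertices. Each $p\in P$ comes with a set $R(p)\subseteq V$ of size $T$, which stays fixed while $p$ is registered. Initially $P$ is empty.

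\begin{lemma}\label{lem:rep}
Suppose that at all times every vertex belongs to at most $\beta L$ of the sets $R(p)$. Then, under registrations and unregistrations, we can deterministically maintain an injective map $\sigma:P\to V$ with $\sigma(p)\in R(p)$. A sequence of operations containing $r$ registrations takes $O(rL^2T)$ time, and causes $O(rL^2)$ changes to values of $\sigma$.
\end{lemma}

\begin{proof}
Each vertex $w$ is either unowned, or \emph{owned} by a single $p\in P$ with $w\in R(p)$. Let $a(p)$ be the number of vertices that $p$ owns. A newly registered vertex owns nothing. When a vertex is unregistered, everything it owns becomes unowned.

Call a pair $(p,w)$ with $w\in R(p)$ \emph{improving} if $a(p)<L$ and either $w$ is unowned, or its owner $q$ has $a(q)\ge a(p)+2$. After each operation, as long as an improving pair $(p,w)$ exists, we transfer $w$ to $p$. Thus $a(p)\le L$ always holds.

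Every transfer decreases $\sum_{p\in P}(L-a(p))^2$ by at least one. A registration increases this sum by $L^2$, and an unregistration does not increase it. Hence there are at most $rL^2$ transfers.

We claim that when no improving pair is left, every $p\in P$ owns a vertex. Let $S_i=\{p\in P: a(p)\le i\}$, and fix $i<L$. Every element of $\bigcup_{p\in S_i}R(p)$ is owned by a member of $S_{i+1}$, since otherwise it would form an improving pair. This union has at least $|S_i|\,T/(\beta L)=2L|S_i|$ elements, and no one owns more than $L$ of them. So $|S_{i+1}|\ge 2|S_i|$. If $S_0$ were nonempty we would get $|S_L|\ge 2^L>n$, which proves the claim.

Let $\sigma(p)$ be a vertex owned by $p$, chosen anew only if $p$ has lost the previous one. Then $\sigma$ is injective, and it changes at most once per registration or transfer.

It remains to find the improving pairs. Each $w$ keeps a list of all $p$ with $w\in R(p)$, and each $p$ keeps a list of what it owns. We maintain a queue, without repetitions, that contains every improving pair. A pair $(p,w)$ can become improving only if $p$ is registered, $a(p)$ decreases, the ownership of $w$ changes, or the owner of $w$ gains a vertex. So it suffices to do the following.
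\begin{itemize}
\item When $p$ is registered or loses a vertex, enqueue its $T$ pairs.
\item When $q$ gains a vertex or is unregistered, enqueue all pairs whose second element is owned by $q$. There are at most $L\cdot\beta L\le T$ of them.
\end{itemize}
The pairs of an unregistered vertex are discarded. A dequeued pair is tested in $O(1)$ time, so each operation and each transfer costs $O(T)$.
\end{proof}

\subsection{Algorithm}

The matching $M$ is stored explicitly, with a pointer from each matched vertex to its mate. Every edge of $M$ is labeled either \emph{plain} or a \emph{loan}. The endpoints of a loan have different levels. The higher one is its \emph{borrower}, and the lower one is said to be \emph{on loan}.

A plain edge is \emph{steep} if its endpoints have different levels. The algorithm of this section never creates a steep edge. We allow for them because they arise in Section \ref{sec:apx}.

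Each free vertex is either \emph{pending} or \emph{settled}, and the pending vertices are kept in a list. Initially all vertices are settled. Besides Invariant \ref{inv:level}, we maintain the following.

\begin{invariant}\label{inv:reserve}
The registered vertices are exactly the borrowers. For each borrower $p$, the set $R(p)$ consists of $T$ neighbors of $p$, including its mate. All vertices of $R(p)$ have the same level, which is smaller than $\ell(p)$.
\end{invariant}

\begin{invariant}\label{inv:indep}
If $p$ and $q$ are distinct registered vertices of the same level and $R(p)\cap R(q)\neq\emptyset$, then $p$ and $q$ are not adjacent.
\end{invariant}

\begin{invariant}\label{inv:free}
Every settled vertex has level $0$, and no two settled vertices are adjacent.
\end{invariant}

We say that $p$ \emph{reserves} the vertices of $R(p)$. By Invariants \ref{inv:reserve} and \ref{inv:indep}, the vertices of one level that reserve $w$ are pairwise nonadjacent neighbors of $w$. There are at most $\beta$ of them on each of the levels $1,\ldots,L$, so the hypothesis of Lemma \ref{lem:rep} is satisfied. This is the only use of neighborhood independence in this section.

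By Invariant \ref{inv:free}, the matching is maximal whenever no vertex is pending.

\subsubsection{Edge Updates}

We use a subroutine $\release(x)$. If $x$ is free, it makes $x$ pending. If $x$ is matched, it removes the edge of $x$ from $M$ and makes both endpoints pending. If that edge was a loan, it also unregisters the borrower.

Insertions and deletions are treated alike, as shown in Figure \ref{fig:update}.

\begin{figure}[!ht]
\fbox{\begin{minipage}{0.97\textwidth}
\texttt{handle-update}$(\{u,v\})$:
\begin{enumerate}
\item Call $\release(u)$ and $\release(v)$.
\item Insert or delete the edge, and perform moves until Invariant \ref{inv:level} holds.
\item For every vertex $x$ that moved, call $\release(x)$, and call $\release(p)$ for every $p$ that reserves $x$.
\item While there is a pending vertex $z$, call $\settle(z)$.
\end{enumerate}
\end{minipage}}
\caption{Handling the insertion or deletion of an edge.}\label{fig:update}
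\end{figure}

\begin{lemma}\label{lem:release}
If the invariants hold before an update, then they hold after its line 3. Lines 1--3 create no steep edge, and during the first $t$ updates they call $\release$ at most $3t$ times.
\end{lemma}

\begin{proof}
Line 2 restores Invariant \ref{inv:level}. Let $p$ be a borrower that survives lines 1--3. It is not an endpoint of the updated edge, so its neighborhood has not changed. Neither $p$ nor any vertex of $R(p)$ has moved. Hence Invariants \ref{inv:reserve} and \ref{inv:indep} still hold.

Likewise, a vertex that is still settled has kept its level and its neighborhood, which gives Invariant \ref{inv:free}. The endpoints of every surviving edge of $M$ have kept their levels, so no edge has become steep.

Line 3 makes at most $\beta L+1\le T$ calls per moved vertex. By Lemma \ref{lem:level} this is at most $t$ calls in total, and line 1 makes another $2t$.
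\end{proof}

\subsubsection{Settling a Vertex}

The procedure $\settle$ is given in Figure \ref{fig:settle}. A vertex that it matches ceases to be pending or settled.

\begin{figure}[!ht]
\fbox{\begin{minipage}{0.97\textwidth}
$\settle(u)$:
\begin{enumerate}
\item If $\ell(u)=0$, scan the neighbors of $u$ of level $0$. If one of them is free, match it to $u$ by a plain edge. Otherwise declare $u$ settled. Return.
\item List $LT$ neighbors of $u$ of level below $\ell(u)$. Let $R$ consist of $T$ of them that have the same level.
\item If some $p$ with $\ell(p)=\ell(u)$ reserves a vertex of $R$ and is adjacent to $u$, then call $\release(p)$, match $u$ to $p$ by a plain edge, and return.
\item Register $u$ with $R(u)=R$, and set $p=u$.
\item While $\sigma(p)$ is on loan:
  \begin{enumerate}
  \item Let $q$ be the mate of $\sigma(p)$.
  \item Replace the loan $\{q,\sigma(p)\}$ by the loan $\{p,\sigma(p)\}$, keeping $q$ registered.
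  \item Set $p=q$.
  \end{enumerate}
\item Set $w=\sigma(p)$, call $\release(w)$, and add the loan $\{p,w\}$ to $M$.
\end{enumerate}
\end{minipage}}
\caption{Settling a pending vertex $u$.}\label{fig:settle}
\end{figure}

Call a registered vertex $p$ \emph{misplaced} if it is not matched to $\sigma(p)$.

\begin{lemma}\label{lem:settle}
If the invariants hold, then a call $\settle(u)$ terminates, preserves them, and has the following properties.
\begin{enumerate}
\item[(i)] It does not decrease $|M|$, and it creates no steep edge.
\item[(ii)] Afterwards $u$ is not pending, and there is at most one new pending vertex $x$. If there is one, then either $\ell(x)<\ell(u)$ or the call has removed a steep edge.
\item[(iii)] Each iteration of line 5 decreases the number of misplaced vertices by one.
\end{enumerate}
\end{lemma}

\begin{proof}
The call changes no level, so Invariant \ref{inv:level} is unaffected. There are three cases.

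\smallskip\noindent\emph{Case 1: The call returns in line 1.}
Either a plain edge within level $0$ is added, or $u$ is settled. In the latter event $u$ has no free neighbor of level $0$, and hence no settled neighbor. No vertex becomes pending, and all the claims follow.

\smallskip
In the remaining cases $\ell(u)\ge 1$. By Invariant \ref{inv:level}(b), $u$ has at least $LT$ lower neighbors. They lie on at most $L$ levels, so the set $R$ of line 2 exists. No vertex becomes settled in these cases, so Invariant \ref{inv:free} is preserved.

\smallskip\noindent\emph{Case 2: The call returns in line 3.}
The loan $\{p,x\}$ of $p$ is replaced by the plain edge $\{u,p\}$, which is not steep. The only new pending vertex is $x$, and $\ell(x)<\ell(p)=\ell(u)$. The vertex $p$ is unregistered, and the other borrowers are untouched.

\smallskip\noindent\emph{Case 3: The call reaches line 4.}
Since the test in line 3 failed, registering $u$ preserves Invariant \ref{inv:indep}, and with it the hypothesis of Lemma \ref{lem:rep}. Let $i<\ell(u)$ be the common level of the vertices of $R$. The map $\sigma$ does not change during line 5.

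Whenever the loop condition is tested, $p$ is the only registered vertex without a mate, and $R(p)$ lies on level $i$. Indeed, this is true initially. In an iteration, $\sigma(p)$ has level $i$ and is the mate of $q$. By Invariant \ref{inv:reserve} it belongs to $R(q)$, so $R(q)$ lies on level $i$ as well.

Moreover $q\neq p$, so $\sigma(q)\ne\sigma(p)$. Thus $q$ was already misplaced before the iteration, while $p$ ceases to be misplaced. This proves (iii), and shows that the loop ends.

The vertex $w$ of line 6 has level $i$ and is not on loan. All the borrowers visited by the loop have level above $i$, so $w$ is not one of them. If $w$ is free, then $|M|$ grows by one and no new vertex is left pending.

Otherwise $|M|$ is unchanged, and the only new pending vertex is the former mate $x$ of $w$. The edge $\{w,x\}$ is of one of three kinds. If it is a loan, then $w$ is its borrower and $\ell(x)<i$. If it is plain and not steep, then $\ell(x)=i$. Otherwise it is steep. This proves (ii), and (i) holds because only loans were added.

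Finally, every registered vertex is again the borrower of a loan whose other endpoint it reserves. So Invariant \ref{inv:reserve} holds.
\end{proof}

\subsubsection{Bounding the Update Time}

Let $s$ be the number of steep edges, and define
\[
\Psi=(L+1)\,s+\sum_{u\text{ pending}}\bigl(\ell(u)+1\bigr).
\]

\begin{lemma}\label{lem:time}
Every call to $\settle$ decreases $\Psi$ by at least one. The first $r$ calls take $O(r(\beta^2L^3+\beta L^4))$ time in total. This includes the cost of later unregistering the vertices that they register.
\end{lemma}

\begin{proof}
The first claim follows from parts (i) and (ii) of Lemma \ref{lem:settle}.

Line 1 scans at most $D_0=8LT$ vertices, by Invariant \ref{inv:level}(a). Line 2 takes $O(LT)$ time. Line 3 reads $T$ lists of length at most $\beta L$. At most $\beta$ entries of each list have level $\ell(u)$, and each of these requires one adjacency test. So lines 1--3 take $O(\beta LT)=O(\beta^2L^3)$ time per call.

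There are at most $r$ registrations. By Lemma \ref{lem:rep}, maintaining $\sigma$ takes $O(rL^2T)=O(r\beta L^4)$ time.

A vertex becomes misplaced only when it is registered or when its representative changes. This happens $O(rL^2)$ times. By Lemma \ref{lem:settle}(iii), line 5 therefore has $O(rL^2)$ iterations in total, each taking constant time.
\end{proof}

By Lemma \ref{lem:release}, lines 1--3 of the first $t$ updates make at most $6t$ vertices pending, and create no steep edge. They thus increase $\Psi$ by at most $6t(L+1)$ in total. By Lemma \ref{lem:time} there are $O(tL)$ calls to $\settle$, and they take $O(t(\beta^2L^4+\beta L^5))$ time. This dominates the cost of maintaining the levels. Each update ends with no pending vertex, and hence with a maximal matching.

As for the space, every pair $(p,w)$ with $w\in R(p)$ is an edge of the graph, and distinct pairs are distinct edges because $\ell(w)<\ell(p)$. So the structure of Lemma \ref{lem:rep} has size $O(n+m)$, as do the search trees. This proves our main result.

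\begin{theorem}\label{thm:main}
For every sequence of $n$-vertex graphs with neighborhood independence $\beta$, a maximal matching can be maintained explicitly and deterministically in amortized time $O(\beta^2\log^4n+\beta\log^5n)$ per update, using $O(n+m)$ space.
\end{theorem}

\section{Maximal Matchings of Nearly Maximum Size}\label{sec:apx}

We now strengthen the guarantee on the size of the matching. Fix $0<\eps\le 1$ and let $\delta=\eps/10$.

We maintain a list of the non-isolated vertices, and denote their number by $n'$. Consider an MCM. Every non-isolated free vertex has a matched neighbor. Every matched vertex has at most $\beta$ free neighbors, since the free vertices are pairwise nonadjacent. Hence
\begin{equation}\label{eq:n}
n'\le 2\mu(\beta+1)\le 4\beta\mu.
\end{equation}

\subsection{Computing a Large Matching}

A simplified form of the reservations gives a static algorithm whose running time does not depend on $m$.

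\begin{lemma}\label{lem:static}
A matching of size at least $(1-2\delta)\mu$ in the current graph can be computed deterministically in time $O(\mu\beta^4\delta^{-3}L)$.
\end{lemma}

\begin{proof}
Let $k=\lceil 4\beta^2/\delta\rceil$. Call a non-isolated vertex \emph{light} if its degree is less than $k$, and \emph{heavy} otherwise.

First consider the at most $n'k$ edges that have a light endpoint. Give each of them a weight equal to its number of light endpoints. Apply Theorem \ref{thm:DP} to these edges, and let $M^*$ be the resulting matching.

Next, process one at a time the heavy vertices that this matching leaves free. For such a vertex $u$, choose any $k$ of its neighbors. If one of them carries the mark of a vertex $p$ adjacent to $u$, add $\{u,p\}$ to $M^*$ and erase all the marks of $p$. Otherwise put the mark of $u$ on all $k$ of them.

The marks on any one vertex belong to pairwise nonadjacent neighbors of it, so there are at most $\beta$ of them. Every heavy vertex that is free at the end has $k$ marks in place. By \eqref{eq:n}, the number of such vertices is at most $\beta n'/k\le\delta\mu$.

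Let $h$ be the number of heavy vertices, and let $a\le 2\mu$ be the number of light vertices covered by some fixed MCM. Then $a+h\ge 2\mu$. The first stage covers at least $(1-\delta)a$ light vertices, and so
\[
2|M^*|\ \ge\ (1-\delta)a+h-\delta\mu\ \ge\ 2\mu-3\delta\mu .
\]

The first stage takes $O(n'k\delta^{-2})$ time. The second makes at most $n'k\beta$ adjacency tests, each in $O(L)$ time. Since $n'k=O(\mu\beta^3/\delta)$, the time bound follows.
\end{proof}

\subsection{Periodic Replacement}

A \emph{replacement} consists of the following steps.
\begin{enumerate}
\item Compute $M^*$ by Lemma \ref{lem:static}.
\item Call $\release(x)$ for every non-isolated vertex $x$. This empties $M$.
\item Add all the edges of $M^*$ to $M$ as plain edges. Their endpoints cease to be pending.
\item While there is a pending vertex $z$, call $\settle(z)$.
\end{enumerate}
After step 3 there are no borrowers, and all settled vertices are isolated, so all four invariants hold. Some edges may be steep, which Lemmas \ref{lem:settle} and \ref{lem:time} allow. By these lemmas, step 4 ends with a maximal matching of size at least $|M^*|$.

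Steps 2 and 3 increase $\Psi$ by $O((n'+\mu)L)=O(\beta\mu L)$. By Lemma \ref{lem:time}, this accounts for $O(\mu\beta^3L^5)$ time in present and future calls to $\settle$. Together with step 1, the amortized cost of a replacement is $O(\mu\beta^4\delta^{-3}L^5)$.

We run the algorithm of Section \ref{sec:main} and schedule replacements as follows. Let $z_0$ be the size of $M^*$ in the most recent replacement, and let $\mu_0$ be the value of $\mu$ at that time. Both are zero before the first replacement. Let $c$ be the number of updates since then, plus the number of calls to $\release$ made by lines 1 and 3 of those updates. At the end of an update, if $c>\delta z_0$, we perform a replacement and reset $c$ to zero.

\medskip\noindent{\bf Approximation.}
After every update we have $c\le\delta z_0$. A call to $\release$ removes at most one edge from $M$, and $\settle$ never decreases $|M|$. Hence $|M|\ge z_0-c\ge(1-\delta)z_0$. An update changes $\mu$ by at most one, so
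\[
\mu\ \le\ \mu_0+c\ \le\ \Bigl(\frac{1}{1-2\delta}+\delta\Bigr)z_0\ \le\ \frac{1+4\delta}{1-\delta}\,|M|\ \le\ (1+\eps)|M|.
\]

\noindent{\bf Running time.}
When a replacement is triggered, $\mu\le\mu_0+c\le 2z_0+c=O(c/\delta)$. Its cost is therefore $O(c\beta^4\delta^{-4}L^5)$. Replacements do not affect the levels, so Lemma \ref{lem:release} still applies. It shows that during the first $t$ updates, the values of $c$ at the replacements sum to at most $4t$. We conclude the following.

\begin{theorem}\label{thm:apx}
For every sequence of $n$-vertex graphs with neighborhood independence $\beta$ and every $0<\eps\le 1$, a matching that is both maximal and a $(1+\eps)$-approximate MCM can be maintained explicitly and deterministically in amortized time $O((\beta/\eps)^4\log^5n)$ per update.
\end{theorem}

\end{document}
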